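\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kvar}{K_0(\mathrm{Var}_k)}
\newcommand{\Kuh}{K_0^{\mathrm{uh}}(\mathrm{Var}_k)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}

\begin{document}

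\title[L-equivalent fields and curves]{L-equivalent fields and L-equivalent curves\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-isomorphic separable field extensions, and families of curves with arbitrarily many moduli, that are L-equivalent in the Grothendieck ring of varieties modulo universal homeomorphisms in characteristic $p$. For odd $p$, we show that two \'etale algebras split by a Galois $p$-extension are L-equivalent in this ring if and only if they are Gassmann equivalent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two varieties $X$ and $X'$ over a field $k$ are called \emph{L-equivalent} if
$$
\LL^n\,([X]-[X'])=0
$$
holds in the Grothendieck ring $\Kvar$ for some $n\ge 0$, where $\LL$ is the class of the affine line. The first non-trivial example is due to Borisov~\cite{Borisov}, and the name to Kuznetsov and Shinder~\cite{KS}. Shinder and Zhang~\cite{SZ} found examples among curves of genus one over non-closed fields.

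In dimension zero, L-equivalence is a matter of Galois theory. Two finite \'etale $k$-schemes are called \emph{Gassmann equivalent} if the permutation representations over $\Q$ of the absolute Galois group on their geometric points are isomorphic. L-equivalence implies Gassmann equivalence, and it has been an open problem whether it implies isomorphism. Lin, Shinder and Zimmermann~\cite{LSZ} studied this problem over perfect fields. They proved that the natural source of counterexamples yields none: the centers blown up and blown down by a birational automorphism of a smooth projective surface always match.

\medskip
From now on, the characteristic of $k$ is $p>0$.

\begin{definition}[Nicaise--Sebag~\cite{NS}]
The ring $\Kuh$ is the quotient of $\Kvar$ by the relations $[X]=[X']$, where $X\to X'$ is a universal homeomorphism of $k$-varieties.
\end{definition}

In characteristic $0$, the same definition gives back $\Kvar$. The ring $\Kuh$ was introduced as a ring of values for motivic integration with residue characteristic $p$. A universal homeomorphism between \'etale $k$-schemes is an isomorphism, so the problem above keeps its meaning in $\Kuh$. We solve it for this ring, in the negative and for every $p$. \emph{All classes and all L-equivalences below are taken in $\Kuh$.}

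\medskip
We begin with an example of degree $7$, the smallest degree in which Gassmann equivalent fields can fail to be isomorphic~\cite{Perlis}.

\begin{theorem}\label{thm:seven}
Let $k$ be $\F_2(t)$ or its perfect closure. The fields
$$
K:=k[x]/(x^7+tx+1)\quad\text{and}\quad K':=k[y]/(y^7+ty^3+1)
$$
are separable over $k$ and are not isomorphic over $k$. They satisfy
$$
\LL\,[\Spec K]=\LL\,[\Spec K'].
$$
\end{theorem}

For a finite $p$-group $G$, we put $\varepsilon_G:=2$ if $G$ has a dihedral subquotient of order $16$, and $\varepsilon_G:=1$ otherwise. Thus $\varepsilon_G=1$ whenever $p$ is odd.

\begin{theorem}\label{thm:pgroup}
Let $Z$ and $Z'$ be finite \'etale $k$-schemes that are split by a Galois extension whose group $G$ is a finite $p$-group. The three conditions below are equivalent:
\begin{itemize}
\item[(i)] $Z$ and $Z'$ are Gassmann equivalent,
\item[(ii)] $\varepsilon_G\,\LL\,([Z]-[Z'])=0$, and
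\item[(iii)] $N\,\LL^n\,([Z]-[Z'])=0$ for some integers $N>0$ and $n\ge 0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:many}
Suppose that $k/\{a^p-a\mid a\in k\}$ is infinite, as is the case for global fields, local fields and their perfect closures. For every $r\ge 2$, there exist $p^{r(r-1)}$ pairwise non-isomorphic separable field extensions $K_i/k$ of degree $p^{2r}$ such that $\LL\,[\Spec K_i]$ is independent of $i$.
\end{corollary}

For other Galois groups we obtain a result up to torsion. Let $\mathcal C_p$ be the class of finite groups that have a normal subgroup of order prime to $p$ whose quotient is a cyclic $p$-group.

\begin{theorem}\label{thm:general}
Let $Z$ and $Z'$ be finite \'etale $k$-schemes split by a finite Galois extension with group $G$. Suppose that each subgroup of $G$ belonging to $\mathcal C_p$ fixes equally many geometric points of $Z$ and of $Z'$. Then $N\,\LL\,([Z]-[Z'])=0$ for some $N>0$.
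\end{theorem}

\begin{corollary}\label{cor:local}
Let $k=k_0((t))$ with $k_0$ algebraically closed. Two finite \'etale $k$-schemes are Gassmann equivalent if and only if they have the same class in $\Kuh[\LL^{-1}]\otimes\Q$.
\end{corollary}

We turn to curves over an algebraically closed field. Over $\mathbb C$, the finiteness theorem of Efimov~\cite{Efimov} for integral Hodge structures, combined with the Torelli theorem, implies that a smooth projective curve is L-equivalent to only finitely many others. In characteristic $p$, an L-equivalence class of curves can have any number of moduli. We put
$$
h_0:=0\ \text{ if $p$ is odd},\qquad h_0:=1\ \text{ if $p=2$}.
$$

\begin{theorem}\label{thm:curves}
Let $k$ be algebraically closed, and let $h>h_0$ be an integer. For $a=(a_{h_0},\dots,a_{h-1})\in k^{h-h_0}$, let $C_a$ be the smooth projective curve of genus $p^h(p-1)/2$ defined by
$$
z^p-z=x^{p^h+1}+\sum_{i=h_0}^{h-1}a_i\,x^{p^i+1},
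$$
and let $C_*$ be the smooth projective curve defined by $z^p-z=x^{p^{h_0}+1}$.

{\rm (1)} All the curves $C_a$ are L-equivalent. More precisely,
$$
\LL\,([C_a]-[\PP^1])=p^{h-h_0}\,\LL\,([C_*]-[\PP^1]).
$$

{\rm (2)} Each isomorphism class of curves occurs for only finitely many $a$. Even the perfect closures of the fields $k(C_a)$ fall into infinitely many isomorphism classes over $k$.
\end{theorem}

For instance, the curves $z^2+z=x^5+ax^3$ of genus $2$ in characteristic $2$ are all L-equivalent.

\medskip
The geometry behind these results is easiest to see in the plane. Let $F$ be the $q$-th power Frobenius map of $\PP^2$, and consider the surface
$$
\{\,(x,\ell)\in\PP^2\times(\PP^2)^\vee\mid x\in\ell,\ F(x)\in\ell\,\}.
$$
Each of its two projections contracts $q^2+q+1$ rational curves and is bijective elsewhere. The curves contracted by the first projection are indexed by the \emph{points} of $\PP^2(\F_q)$, and those contracted by the second by the \emph{lines}. After a Galois twist, these two index sets need not be isomorphic. There is no conflict with~\cite{LSZ}, because the second projection is purely inseparable.

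This surface is well known. It compactifies a variety of Deligne and Lusztig~\cite{DL}, and is closely related to the Frobenius incidence varieties of Shimada~\cite{Shimada}. For $q=4$, it is universally homeomorphic to the supersingular $K3$ surface of Dolgachev and Kondo~\cite{DK}, and the two projections correspond to two presentations of that surface as an inseparable double plane with $21$ nodes. Our contribution is the use of this duality, in all dimensions, to produce relations in the Grothendieck ring.

\begin{remark}
We do not decide the problem in the unmodified ring $\Kvar$. Whether $\Kvar\to\Kuh$ is injective is Question~1.2 of~\cite{NS}, and a conditional negative answer is given in~\cite{ASS}. Corollary~\ref{cor:many} shows that, over the fields considered there, either this map is not injective, or non-isomorphic separable fields can be L-equivalent in $\Kvar$ itself.
\end{remark}

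\begin{question}
Can the factor $\varepsilon_G$ be removed from Theorem~\ref{thm:pgroup}? Does the converse of Theorem~\ref{thm:general} hold?
\end{question}

In \S\ref{sec:ideal}, we attach to each finite group an ideal of relations in a polynomial ring over its Burnside ring. In \S\ref{sec:duality}, we obtain elements of this ideal from the inseparable duality, and deduce Theorem~\ref{thm:seven}. Theorems~\ref{thm:pgroup}, \ref{thm:general} and~\ref{thm:curves} are established in \S\ref{sec:pgroup}, \S\ref{sec:general} and \S\ref{sec:curves}, together with their corollaries.

\bigskip
{\bf Notation.}

(1) A \emph{variety} is a separated scheme of finite type over $k$. A \emph{geometric point} is a point with values in an algebraically closed field $\kappa\supset k$. We write $\wp(z):=z^p-z$.

(2) For a finite group $G$, the \emph{Burnside ring} $A(G)$ is the Grothendieck ring of finite $G$-sets. For a subgroup $H$, the \emph{mark} $\varphi_H:A(G)\to\Z$ is the ring homomorphism that counts the fixed points of $H$. By a theorem of Burnside, the marks identify $A(G)\otimes\Q$ with a product of copies of $\Q$ indexed by the conjugacy classes of subgroups. The idempotent belonging to $H$ is denoted by $e^G_H$. Marks, induction $\Ind$ from a subgroup, and inflation $\Inf$ from a quotient group are extended coefficientwise to the polynomial ring $A(G)[L]$.

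(3) A \emph{Brauer relation} of $G$ is an element $S-S'$ of $A(G)$, where $S$ and $S'$ are $G$-sets whose permutation representations over $\Q$ are isomorphic.

\section{The ideal of relations of a finite group}\label{sec:ideal}

The next lemma is standard.

\begin{lemma}\label{lem:bijective}
If a morphism $f:X\to X'$ of varieties is bijective on geometric points, then $[X]=[X']$.
\end{lemma}

\begin{proof}
The morphism $f$ is surjective and radicial. In particular it is quasi-finite, and hence finite over some dense open subset $U$ of $X'$. A finite surjective radicial morphism is a universal homeomorphism, so $[f^{-1}(U)]=[U]$. We conclude by Noetherian induction on $X'$.
\end{proof}

Let $G$ be a finite group. By a \emph{free $G$-variety} we mean an affine variety $Y$ with an action of $G$ that is free on geometric points. For a quasi-projective $\F_p$-scheme $T$ with an action of $G$, we define the twist
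$$
T_Y:=(Y\times_{\F_p}T)/G,
$$
which is a variety over $Y/G$. Its set of $\kappa$-valued points is $(Y(\kappa)\times T(\kappa))/G$. By Lemma~\ref{lem:bijective}, the class $[T_Y]$ is additive for decompositions of $T$ into $G$-stable locally closed subsets, and an equivariant morphism $T\to T'$ that is bijective on geometric points gives $[T_Y]=[T'_Y]$.

A finite $G$-set $S$ is regarded as a constant $\F_p$-scheme. If $Y$ is the spectrum of a Galois extension of $k$ with group $G$, then $S_Y$ is the finite \'etale $k$-scheme that corresponds to $S$ by Galois theory.

\begin{definition}
For a free $G$-variety $Y$, let
$$
\Phi_Y:A(G)[L]\to\Kuh
$$
be the additive map that sends $S\,L^i$ to $[S_Y]\,\LL^i$. We denote by $I(G)$ the intersection of the kernels of $\Phi_Y$ for all free $G$-varieties $Y$.
\end{definition}

\begin{lemma}\label{lem:ideal}
The subgroup $I(G)$ is an ideal of $A(G)[L]$. For a subgroup $H$ and a normal subgroup $N$ of $G$, we have
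$$
\Ind_H^G I(H)\subset I(G)\quad\text{and}\quad \Inf_{G/N}^G I(G/N)\subset I(G).
$$
\end{lemma}

\begin{proof}
Let $Y$ be a free $G$-variety and $S$ a finite $G$-set. Then $Y\times S$ is a free $G$-variety, and
$$
\Phi_Y(S\,\theta)=\Phi_{Y\times S}(\theta),\qquad \Phi_Y(L\,\theta)=\LL\,\Phi_Y(\theta).
$$
Hence $I(G)$ is an ideal. Let $Y|H$ denote $Y$ regarded as a free $H$-variety. The quotient $Y/N$ is a free $G/N$-variety. The two inclusions follow from
$$
\Phi_Y(\Ind_H^G\theta)=\Phi_{Y|H}(\theta),\qquad
\Phi_Y(\Inf_{G/N}^G\theta)=\Phi_{Y/N}(\theta).
$$
\end{proof}

\section{The inseparable duality}\label{sec:duality}

\subsection{The complement of the rational hyperplanes}
Let $V$ be an $\F_p$-vector space of dimension $n\ge1$, and let $\PP(V)$ be the projective space over $\F_p$ of lines in $V$. We denote by $\Omega(V)$ the complement in $\PP(V)$ of all $\F_p$-rational hyperplanes. Each geometric point of $\PP(V)$ lies in a smallest rational subspace, so that
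\begin{equation}\label{eq:strata}
\PP(V)=\bigsqcup_{0\ne W\subset V}\Omega(W),
\end{equation}
where $W$ runs through the non-zero $\F_p$-subspaces.

Let $F$ be the bijection $v\otimes c\mapsto v\otimes c^p$ of $V\otimes\kappa$. A $\kappa$-subspace stable under $F$ is defined over $\F_p$, because its reduced echelon basis is fixed by $F$. Therefore a non-zero vector $x$ represents a point of $\Omega(V)$ if and only if $x,Fx,\dots,F^{n-1}x$ are linearly independent. For $n\ge2$, we thus have a morphism
$$
\delta_V:\Omega(V)\to\PP(V^\vee),\qquad x\mapsto\langle x,Fx,\dots,F^{n-2}x\rangle,
$$
where points of $\PP(V^\vee)$ are regarded as hyperplanes of $V\otimes\kappa$. It commutes with the action of $\mathit{GL}(V)$. The following is a special case of a construction in~\cite[\S1]{DL}.

\begin{proposition}\label{prop:delta}
The morphism $\delta_V$ maps $\Omega(V)$ to $\Omega(V^\vee)$, bijectively on geometric points.
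\end{proposition}

\begin{proof}
A hyperplane belongs to $\Omega(V^\vee)$ if and only if it contains no non-zero vector of $V$. Suppose that $v\in V$ is written as
$$
v=c_0x+\dots+c_jF^jx\qquad(c_j\ne0,\ j\le n-2).
$$
The equality $Fv=v$ then expresses $F^{j+1}x$ as a linear combination of $x,\dots,F^jx$, which is impossible. Hence $\eta:=\delta_V(x)$ is a point of $\Omega(V^\vee)$.

By definition, $\delta_{V^\vee}(\eta)$ is the line $\eta\cap F\eta\cap\dots\cap F^{n-2}\eta$. Each of these hyperplanes contains $F^{n-2}x$. Thus $\delta_{V^\vee}\circ\delta_V=F^{n-2}$ on geometric points, and likewise $\delta_V\circ\delta_{V^\vee}=F^{n-2}$. Since $F$ is bijective on the geometric points of $\Omega(V)$ and of $\Omega(V^\vee)$, the proposition follows.
\end{proof}

\subsection{The classes of the twists}
Suppose that a finite group $G$ acts linearly on $V$. We define $\omega_V\in A(G)[L]$ by induction on $n$, for all groups at once:
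\begin{equation}\label{eq:omega}
\omega_V:=1+L+\dots+L^{n-1}-\sum_W\Ind_{G_W}^G\omega_W.
\end{equation}
Here $W$ runs through representatives of the $G$-orbits of non-zero proper subspaces of $V$, and is regarded as a representation of its stabilizer $G_W$.

\begin{proposition}\label{prop:relation}
We have $\Phi_Y(\omega_V)=[\Omega(V)_Y]$ for every free $G$-variety $Y$. Consequently,
$$
\omega_V-\omega_{V^\vee}\in I(G).
$$
\end{proposition}

\begin{proof}
By Galois descent, the equivariant vector bundle $\mathcal O_Y\otimes_{\F_p}V$ comes from a vector bundle on $Y/G$, and $\PP(V)_Y$ is the associated projective bundle. It is locally trivial in the Zariski topology, so
$$
[\PP(V)_Y]=[Y/G]\,(1+\LL+\dots+\LL^{n-1}).
$$
In~\eqref{eq:strata}, the union of the strata indexed by the orbit of $W$ has twist of class $[\Omega(W)_{Y|G_W}]$. For $W\ne V$, this class is $\Phi_Y(\Ind_{G_W}^G\omega_W)$ by induction. Subtracting these classes gives the first assertion. The second follows because $[\Omega(V)_Y]=[\Omega(V^\vee)_Y]$, which is trivial for $n=1$ and is a consequence of Proposition~\ref{prop:delta} for $n\ge 2$.
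\end{proof}

\begin{corollary}\label{cor:plane}
Suppose that $n=3$. Let $P_1$ and $P_2$ be the $G$-sets of subspaces of $V$ of dimension $1$ and $2$, respectively. Then $L\,(P_1-P_2)\in I(G)$.
\end{corollary}

\begin{proof}
Let $P_{12}$ be the $G$-set of complete flags in $V$. From~\eqref{eq:omega} we get
$$
\omega_V=1+L+L^2-P_1-\bigl((1+L)P_2-P_{12}\bigr).
$$
Passing to $V^\vee$ interchanges $P_1$ and $P_2$, and preserves $P_{12}$. Hence the difference $\omega_V-\omega_{V^\vee}$ is $L\,(P_1-P_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
A purely inseparable extension of $k$ does not change the category of finite \'etale $k$-schemes. For the first assertion we may therefore assume $k=\F_2(t)$. Then $K=\F_2(x)$ with $t=(x^7+1)/x$, and $K'=\F_2(y)$ with $t=(y^7+1)/y^3$. These are fields of odd degree over $k$, and hence are separable. The poles of $t$ have orders $1$ and $6$ in $K$, and orders $3$ and $4$ in $K'$. So $K$ and $K'$ are not isomorphic over $k$.

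Let $V$ and $V'$ be the sets of roots of the separable additive polynomials
$$
x^8+tx^2+x\quad\text{and}\quad y^8+ty^4+y.
$$
They are three-dimensional $\F_2$-representations of the Galois group $G$ of a common splitting field. For $x\in V$ and $y\in V'$, we put
$$
\beta(x,y):=x^2y+x^4y^2+xy^4.
$$
(This is an instance of the pairing between the kernels of an additive polynomial and its adjoint; see~\cite{Poonen}.) We have
$$
\beta(x,y)^2=x^4y^2+(tx^2+x)y^4+x^2(ty^4+y)=\beta(x,y).
$$
Thus $\beta$ is a $G$-invariant bilinear map $V\times V'\to\F_2$. For $x\ne0$, the polynomial $\beta(x,y)$ has degree $4$ in $y$, and cannot vanish at all eight elements of $V'$. Therefore $V'\cong V^\vee$. It follows that $P_1=V\setminus\{0\}$ corresponds to $\Spec K$, and that $P_2\cong V'\setminus\{0\}$ corresponds to $\Spec K'$. Corollary~\ref{cor:plane} completes the proof.
\end{proof}

\section{The relations of $p$-groups}\label{sec:pgroup}

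We use the following description of the Brauer relations of $p$-groups, due to Tornehave and Bouc~\cite{Bouc}; see also~\cite[Theorem~5.3]{BD}.

\begin{theorem}[Tornehave--Bouc]\label{thm:TB}
Every Brauer relation of a finite $p$-group $G$ is an integral linear combination of elements $\Ind_H^G\Inf_Q^H\theta$, where $Q$ is a quotient of a subgroup $H$ of $G$, and $(Q,\theta)$ is of one of the following types.
\begin{itemize}
\item[(a)] $Q\cong(\Z/p)^2$, and
$$
\theta=Q/1-\sum_C Q/C+p\cdot Q/Q,
$$
where $C$ runs through the subgroups of order $p$.
\item[(b)] $Q$ is the group $U_3(\F_p)$ of upper unitriangular matrices of size $3$, and
$$
\theta=Q/C_1-Q/C_1D-Q/C_2+Q/C_2D,
$$
where $D$ is the center of $Q$, and $C_1$, $C_2$ are non-conjugate non-central subgroups of order $p$.
\item[(c)] $p=2$, the group $Q$ is dihedral of order at least $16$, and $\theta$ is given by the same formula as in {\rm (b)}.
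\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:pgroup}
If $\theta$ is a Brauer relation of a finite $p$-group $G$, then $\varepsilon_GL\,\theta\in I(G)$.
\end{proposition}

\begin{proof}
Type (c) can occur only when $\varepsilon_G=2$. By Lemma~\ref{lem:ideal}, it suffices to show $L\theta\in I(Q)$ for types (a) and (b), and $2L\theta\in I(Q)$ for type (c).

\smallskip
(a) Let $Q$ act on $\F_p^3$ by $(x_1,x_2,x_3)\mapsto(x_1+ax_3,\,x_2+bx_3,\,x_3)$, that is, by translations of the affine plane $x_3\ne0$. The affine points form a free orbit, and the $p+1$ points at infinity are fixed. The line at infinity is fixed, and each of the $p+1$ parallel classes of affine lines is an orbit $Q/C$. Hence $P_1-P_2=\theta$, and Corollary~\ref{cor:plane} applies.

\smallskip
(b) Let $X_{ij}\subset U_3(\F_p)$ be the subgroup of elementary matrices in position $(i,j)$, so that $D=X_{13}$. The non-central subgroups of order $p$ in $C_1D$ are all conjugate. Hence $C_1D\ne C_2D$, and $C_1$ and $C_2$ generate $Q$. Now $U_3(\F_p)$ is presented by two generators of order $p$ with central commutator. After applying an automorphism of $Q$, we may therefore assume $C_1=X_{12}$ and $C_2=X_{23}$. In the standard representation with basis $e_1,e_2,e_3$, the orbits are as follows.
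$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|ccc}
 & \multicolumn{3}{c|}{P_1} & \multicolumn{3}{c}{P_2}\\
\hline
\text{representative} & \langle e_1\rangle & \langle e_2\rangle & \langle e_3\rangle
 & \langle e_1,e_2\rangle & \langle e_1,e_3\rangle & \langle e_2,e_3\rangle\\
\text{stabilizer} & Q & C_2D & C_1 & Q & C_1D & C_2
\end{array}
$$
Again $P_1-P_2=\theta$.

\smallskip
(c) For $i=1,2$, the group $C_iD$ is isomorphic to $(\Z/2)^2$, and its two subgroups of order $2$ other than $D$ are conjugate in $Q$. Inducing its relation of type (a) to $Q$, we obtain
$$
\theta_i:=Q/1-Q/D-2\,Q/C_i+2\,Q/C_iD,\qquad L\theta_i\in I(Q).
$$
We have $\theta_2-\theta_1=2\theta$.
\end{proof}

The converse direction holds for all Galois groups. It is well known for $\Kvar$ (see~\cite{LSZ}), and the same proof applies.

\begin{lemma}\label{lem:converse}
If finite \'etale $k$-schemes $Z$ and $Z'$ satisfy $N\,\LL^n([Z]-[Z'])=0$ with $N>0$, then they are Gassmann equivalent.
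\end{lemma}

\begin{proof}
Fix a prime $\ell\ne p$. Cohomology with compact supports and coefficients in $\Q_\ell$ is invariant under universal homeomorphisms. Its alternating sum therefore defines a ring homomorphism from $\Kuh$ to the Grothendieck ring of continuous finite-dimensional $\ell$-adic representations of the absolute Galois group. The target is a free abelian group, and $\LL$ is mapped to the unit $\Q_\ell(-1)$. Hence the two permutation representations have the same character, and so they are isomorphic over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgroup}]
Let $Y$ be the spectrum of the splitting field, and write $Z=S_Y$ and $Z'=S'_Y$. Condition (i) says that $S-S'$ is a Brauer relation, so (i) implies (ii) by Proposition~\ref{prop:pgroup}. Clearly (ii) implies (iii), and (iii) implies (i) by Lemma~\ref{lem:converse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
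The maximal pro-$p$ quotient of the absolute Galois group of $k$ is free of rank $\dim_{\F_p}k/\wp(k)$; see~\cite[Chapter~II, \S2.2]{Serre}. Hence $G:=U_3(\F_q)$ with $q=p^r$ is a Galois group over $k$. When $p=2$, the group $G$ has no element of order $8$. Thus $\varepsilon_G=1$ for every $p$.

We use the subgroups of Brooks, Gornet and Gustafson~\cite{BGG}. Let $m(a,b,c)\in G$ be the matrix with entries $a$, $b$, $c$ in positions $(1,2)$, $(2,3)$, $(1,3)$. For an additive map $\psi:\F_q\to\F_q$, we put
$$
H_\psi:=\{\,m(a,0,\psi(a))\mid a\in\F_q\,\},
$$
a subgroup of index $q^2$. Conjugation by $m(a',b',c')$ sends $m(a,0,c)$ to $m(a,0,c-ab')$. So $H_\psi$ consists of the identity and of one element from each conjugacy class $\{m(a,0,c)\mid c\in\F_q\}$ with $a\ne0$. The permutation character of $G/H_\psi$ is therefore independent of $\psi$. Moreover, $H_\psi$ and $H_{\psi'}$ are conjugate if and only if $\psi-\psi'$ is $\F_q$-linear. This gives $p^{r^2-r}$ conjugacy classes, and we apply Theorem~\ref{thm:pgroup} to their fixed fields.
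\end{proof}

\section{The relations of arbitrary finite groups}\label{sec:general}

For Theorem~\ref{thm:general}, planes do not suffice, and we need Proposition~\ref{prop:relation} in higher dimensions. Let $H$ be a finite group. By a module we mean a finite $\F_p[H]$-module, and $\one$ denotes the trivial simple module. The next lemma is a form of a known criterion for the existence of a normal $p$-complement (compare~\cite{Stammbach}).

\begin{lemma}\label{lem:group}
If $H\notin\mathcal C_p$, then either $H$ has a quotient $(\Z/p)^2$, or there is a simple module $S\not\cong\one$ with $\Ext^1(\one,S)\ne0$.
\end{lemma}

\begin{proof}
Suppose that there is no such $S$, and let $P$ be the projective cover of $\one$. We claim that all composition factors of $P$ are trivial. If not, let $i\ge1$ be the least integer such that $\rad^iP/\rad^{i+1}P$ has a simple summand $S\not\cong\one$. Then some quotient of $P$ is an extension of $P/\rad^iP$ by $S$. All composition factors of $P/\rad^iP$ are trivial, so this extension splits. This makes $S$ a quotient of $P$, contrary to the fact that $\one$ is the only simple quotient of $P$.

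Let $N$ be the normal subgroup generated by the elements of order prime to $p$. By the claim, $N$ acts trivially on $P$. Since $P$ is projective over $\F_p[N]$, the order of $N$ is prime to $p$. The quotient $H/N$ is a $p$-group, and it is not cyclic because $H\notin\mathcal C_p$. Hence it maps onto $(\Z/p)^2$.
\end{proof}

\begin{proposition}\label{prop:mark}
If $H\notin\mathcal C_p$, then there exists $\theta\in I(H)$ such that $\varphi_H(\theta)$ is equal to $pL$ or to $(p-1)L$.
\end{proposition}

\begin{proof}
Suppose that $H$ has a quotient $(\Z/p)^2$. We inflate the relation of type (a) and multiply it by $L$. The result lies in $I(H)$ by Proposition~\ref{prop:pgroup} and Lemma~\ref{lem:ideal}, and its mark at $H$ is $pL$.

Otherwise, Lemma~\ref{lem:group} gives a non-split extension
$$
0\to S\to M\to\one\to0
$$
with $S\not\cong\one$ simple. Let $s$ be the dimension of $S$ over $\F_p$. For a module $V$, we put
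$$
\mu(V):=(L-1)\,\varphi_H(\omega_V)\quad(V\ne0),\qquad\mu(0):=1.
$$
Elements induced from proper subgroups have mark $0$ at $H$. Hence~\eqref{eq:omega} yields
$$
\sum_{W\subset V}\mu(W)=L^{\dim V},
$$
where $W$ runs through all submodules. Let $V_1,\dots,V_r$ be the maximal submodules of $V$, and assume that any two of them intersect in the same submodule $V_0$. Then a proper submodule lies either in exactly one $V_i$ or in all of them, and so
\begin{equation}\label{eq:mu}
\mu(V)=L^{\dim V}-\sum_{i=1}^rL^{\dim V_i}+(r-1)\,L^{\dim V_0},
\end{equation}
the last term being omitted when $r=1$.

Because the extension does not split, the only maximal submodule of $M$ is $S$, and the only maximal submodule of $M^\vee$ is $\one$. The maximal submodules of $M\oplus\one$ are the $p+1$ hyperplanes containing $S$. Those of $M^\vee\oplus\one$ are $M^\vee$ and $\one\oplus\one$, since $S^\vee\not\cong\one$. Formula~\eqref{eq:mu} gives the following table.
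$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
V & r & \dim V_i & \dim V_0 & \mu(V)\\
\hline
M & 1 & s & & L^{s+1}-L^s\\
M^\vee & 1 & 1 & & L^{s+1}-L\\
M\oplus\one & p+1 & s+1 & s & (L-1)(L^{s+1}-pL^s)\\
M^\vee\oplus\one & 2 & s+1,\ 2 & 1 & (L-1)(L^{s+1}-L)
\end{array}
$$
By Proposition~\ref{prop:relation}, the elements
$$
\theta_1:=(L-1)(\omega_M-\omega_{M^\vee}),\qquad
\theta_2:=\omega_{M\oplus\one}-\omega_{M^\vee\oplus\one}
$$
belong to $I(H)$. Their marks at $H$ are $L-L^s$ and $L-pL^s$. Therefore $\theta:=p\,\theta_1-\theta_2$ has mark $(p-1)L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $H$ be a subgroup of $G$ not in $\mathcal C_p$, and let $\theta$ be as in Proposition~\ref{prop:mark}. In $A(H)[L]\otimes\Q$ we have $\theta\,e_H^H=\varphi_H(\theta)\,e_H^H$. Since $I(H)$ is an ideal, $L\,e_H^H$ lies in $I(H)\otimes\Q$. For a subgroup $H'$ of $G$, we have
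$$
\varphi_{H'}(\Ind_H^Ge_H^H)=\sum_{gH\in(G/H)^{H'}}\varphi_{g^{-1}H'g}(e_H^H).
$$
This sum is $[N_G(H):H]$ if $H'$ is conjugate to $H$, and is $0$ otherwise. Thus $\Ind_H^Ge_H^H$ is a non-zero multiple of $e_H^G$, and Lemma~\ref{lem:ideal} gives $L\,e_H^G\in I(G)\otimes\Q$.

Let $T$ and $T'$ be the $G$-sets of geometric points of $Z$ and $Z'$. By the hypothesis, $T-T'$ is a linear combination of the idempotents $e_H^G$ with $H\notin\mathcal C_p$. Hence a positive multiple of $L\,(T-T')$ lies in $I(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
A finite Galois group over $k_0((t))$ has a normal Sylow $p$-subgroup with cyclic quotient, and so do its subgroups. Such a subgroup that belongs to $\mathcal C_p$ is the direct product of a cyclic $p$-group and a cyclic group of order prime to $p$, and hence is cyclic. Gassmann equivalent schemes have equally many fixed points under each cyclic subgroup. The corollary now follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:converse}.
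\end{proof}

\section{The families of L-equivalent curves}\label{sec:curves}

Throughout this section, $k$ is algebraically closed. The curves of Theorem~\ref{thm:curves} were studied by van der Geer and van der Vlugt~\cite{GV}, who used their automorphisms to decompose their Jacobians up to isogeny. We follow the same inductive pattern, with Proposition~\ref{prop:pgroup} taking the place of the isogeny relations of Kani and Rosen~\cite{KR}.

For $f,f'\in k[x]$, we write $f\sim f'$ if $f-f'\in\wp(k[x])$. Constants are equivalent to $0$, and $c\,x^{pm}\sim c^{1/p}x^m$. Each equivalence class contains a unique \emph{reduced} polynomial, that is, a linear combination of monomials $x^m$ with $p\nmid m$, and this polynomial has the least degree in its class. Let $U_f$ be the affine curve $\wp(z)=f(x)$. We put
$$
\langle f\rangle:=[U_f]-\LL.
$$
This class does not change if $f$ is replaced by an equivalent polynomial, or by $f(\lambda x+v)$ with $\lambda\ne0$. We say that $f$ is of \emph{level} $h$ if
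$$
f=\sum_{i=0}^ha_i\,x^{p^i+1}\qquad\text{with}\quad a_h\ne0.
$$

\begin{lemma}\label{lem:translation}
Let $f$ be of level $h\ge h_0$. There is a surjective additive map $E:k\to k$, with kernel of order $p^{2h}$, such that
$$
f(x+v)\sim f(x)+E(v)\,x\qquad(v\in k).
$$
In particular, $\langle f+cx\rangle=\langle f\rangle$ for every $c\in k$.
\end{lemma}

\begin{proof}
Expanding $(x+v)^{p^i+1}$, we find the formula with
$$
E(v)=\sum_{i=0}^h\bigl(a_iv^{p^i}+(a_iv)^{1/p^i}\bigr).
$$
If $h=0$, then $p$ is odd and $E(v)=2a_0v$. If $h\ge1$, then $E(v)^{p^h}$ is an additive polynomial in $v$ of degree $p^{2h}$ with linear term $a_hv$, and hence is separable.
\end{proof}

We put $u:=x^p-x$.

\begin{lemma}\label{lem:descent}
Let $f$ be of level $h>h_0$. After a substitution $x\mapsto\lambda x$ with $\lambda\ne 0$, we have $f(x)\sim f_1(u)+cu$, where $c\in k$ and $f_1$ is of level $h-1$.
\end{lemma}

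\begin{proof}
Let $\Gamma$ be the group of automorphisms of $U_f$ of the form
$$
(x,z)\mapsto(x+v,\ z+g(x)),\qquad g\in k[x],\quad \wp(g)=f(x+v)-f(x).
$$
By Lemma~\ref{lem:translation}, $\Gamma$ is a central extension of $\Ker E\cong\F_p^{2h}$ by $\F_p$. Taking $p$-th powers in $\Gamma$ defines a map $\Ker E\to\F_p$. For odd $p$, it is a linear form in $2h\ge2$ variables. For $p=2$, it is a quadratic form in $2h\ge4$ variables. In both cases it has a non-trivial zero. Hence $\Gamma$ contains an element of order $p$ with $v\ne0$. Rescaling $x$, we assume $v=1$.

The polynomial $g$ of this element satisfies $\sum_{i\in\F_p}g(x+i)=0$. Under $x\mapsto x+1$, the polynomials of degree $<p$ form the regular representation of $\Z/p$, so $k[x]$ is a free $k[\Z/p]$-module. Therefore $g(x)=b(x+1)-b(x)$ for some $b\in k[x]$. The polynomial $f-\wp(b)$ is then invariant under $x\mapsto x+1$, and we obtain
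\begin{equation}\label{eq:f0}
f(x)\sim f_0(u)
\end{equation}
for some polynomial $f_0$.

It remains to determine the shape of $f_0$. We have
$$
u^{p^j+1}=x^{p(p^j+1)}-x^{p^{j+1}+1}-x^{p^j+p}+x^{p^j+1}.
$$
For $j\ge h_0$ and $\gamma\ne 0$, it follows that $\gamma\,u^{p^j+1}$ is equivalent to a polynomial in $x$ of level $j+1$. Its leading coefficient is $-\gamma$ if $j\ge1$, and $-2\gamma$ if $j=0$. Subtracting such terms for $j=h-1,\dots,h_0$ in turn, we get
\begin{equation}\label{eq:f1}
f(x)\sim f_1(u)+\rho(x),\qquad \deg\rho\le p^{h_0}+1,
\end{equation}
with $f_1$ of level $h-1$. Let $f_2$ be the reduced polynomial equivalent to $f_0-f_1$. By~\eqref{eq:f0} and~\eqref{eq:f1}, we have $f_2(u)\sim\rho(x)$.

Suppose that $d:=\deg f_2\ge2$. Since $p\nmid d$ and
$$
u^d=x^{pd}-d\,x^{p(d-1)+1}+(\text{terms of lower degree}),
$$
the reduced polynomial in $x$ equivalent to $f_2(u)$ has degree $p(d-1)+1$. For odd $p$, this is greater than $2$. For $p=2$, we have $d\ge3$, and this is greater than $3$. Both contradict the bound on $\deg\rho$. Hence $f_2(u)=cu$ for some $c\in k$.
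\end{proof}

\begin{proposition}\label{prop:level}
If $f$ is of level $h\ge h_0$, then $\LL\,\langle f\rangle=p^{h-h_0}\,\LL\,\langle x^{p^{h_0}+1}\rangle$.
\end{proposition}

\begin{proof}
If $h=h_0$, then $f\sim a\,x^{p^{h_0}+1}+cx$ with $a\ne 0$. The assertion follows from Lemma~\ref{lem:translation} by rescaling $x$.

Let $h>h_0$. By Lemma~\ref{lem:descent}, the curve $U_f$ is isomorphic to
$$
Y:=\{\,(u,x,z)\in\A^3\mid\wp(x)=u,\ \ \wp(z)=f_1(u)+cu\,\}.
$$
The group $Q=(\Z/p)^2$ acts freely on $Y$ by translating $x$ and $z$, and $Y/Q$ is the $u$-line. The quotients of $Y$ by the $p+1$ subgroups of order $p$ are the $x$-line and the curves
$$
\wp(z+ix)=f_1(u)+(c+i)u\qquad(i\in\F_p),
$$
with coordinates $u$ and $z+ix$. Each of the latter has class $\langle f_1\rangle+\LL$ by Lemma~\ref{lem:translation}. Proposition~\ref{prop:pgroup}, applied to the relation of type (a), gives
$$
\LL\,\Bigl((\langle f\rangle+\LL)-\LL-p\,(\langle f_1\rangle+\LL)+p\,\LL\Bigr)=0.
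$$
Thus $\LL\,\langle f\rangle=p\,\LL\,\langle f_1\rangle$, and we conclude by induction on $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $f_a$ be the right-hand side of the equation of $C_a$. Its degree is prime to $p$, so $C_a$ is obtained from $U_{f_a}$ by adding one point. Hence $[C_a]-[\PP^1]=\langle f_a\rangle$, and similarly for $C_*$. Part (1) is therefore Proposition~\ref{prop:level}.

Let $\tau_a$ be the automorphism $z\mapsto z+1$ of $C_a$. An isomorphism of pairs $(C_{a'},\tau_{a'})\cong(C_a,\tau_a)$ induces an automorphism of the $x$-line that fixes the unique branch point $\infty$. By Artin--Schreier theory, we then have $f_{a'}(x)\sim f_a(\lambda x+v)$ for some $\lambda\ne0$ and $v$. Comparing reduced polynomials by means of Lemma~\ref{lem:translation}, we find
$$
\lambda^{p^h+1}=1\quad\text{and}\quad a'_i=\lambda^{p^i+1}a_i.
$$
So each isomorphism class of pairs occurs for only finitely many parameters. The genus of $C_a$ is at least $2$, and hence its automorphism group is finite. The first assertion of (2) follows.

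Finally, suppose that $k(C_a)$ and $k(C_{a'})$ have $k$-isomorphic perfect closures. Then $k(C_a)^{1/p^m}$ is, for some $m$, a finite purely inseparable extension of $k(C_{a'})$. Such an extension of a function field of one variable over $k$ is obtained by taking $p$-power roots of all elements. Hence $C_{a'}$ is isomorphic to a Frobenius twist of $C_a$, that is, to $C_{a''}$ with $a''_i=a_i^{p^e}$ for some $e\in\Z$. If the coordinates of $a$ lie in $\overline{\F}_p$, there are only finitely many such $a''$, and so only finitely many such $a'$. Since $\overline{\F}_p^{\,h-h_0}$ is infinite, the proof is complete.
\end{proof}

\end{document}
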